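\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\be}{{\bf e}}
\newcommand{\bR}{{\bf R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\Large ANISOTROPIC INTERACTION BETWEEN TUNNELING\\[2pt]
TWO-LEVEL SYSTEMS AT ARBITRARY PHONON COUPLING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\footnotesize

{\em Abstract.\/}
The anisotropic elastic interaction between two-level systems (TLSs) is usually derived with the TLSs frozen, or by expanding in the phonon field. We treat tunneling TLSs at arbitrary coupling. We prove that their free energy is that of a transverse-field Ising model with the static elastic interaction and reduced tunneling splittings, up to an explicit error per TLS. This error is of order $\Lambda^{3/2}$ in the tunneling splitting $\Lambda$ and does not depend on the number of TLSs, their orientations and asymmetries, or the temperature. For two distant TLSs we obtain the interaction free energy with an error $O(R^{-9})$. The average over one orientation is a $R^{-3}$ law whose amplitude corrects a published value, by a factor of ten in silica. The average over both is an attraction, whose $R^{-6}$ and $R^{-7}$ coefficients we give in closed form.

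\bigskip

{\em Key words:\/} two-level systems, amorphous solids, elastic interaction, polaron, retardation.

\normalsize

\section{INTRODUCTION}

Below about 1 K, glasses store more heat and scatter sound more strongly than the corresponding crystals. The \textit{standard tunneling model} (STM) \cite{AHV,Phillips} ascribes this to small groups of atoms that move between two nearly degenerate configurations. Each group is a \textit{two-level system} (TLS) with an asymmetry $\Delta_i$ and a tunneling splitting $\Lambda_i\ge0$. It couples to the local strain through a real symmetric tensor $\gamma_i$.

The two configurations of a TLS strain the surrounding solid differently, and this strain acts on the other TLSs. The resulting interaction causes spectral diffusion \cite{BH}, and it is the starting point of many attempts to explain why different glasses behave so much alike (see, for example, \cite{CY}). We would therefore like to know its form, and the accuracy with which it can replace the phonons that carry it.

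\subsection{TLS-TLS INTERACTION IN THE STM}

We set $\hbar=k_B=1$ and $\beta=1/T$. The Hamiltonian of $N$ TLSs in an isotropic solid, of density $\rho$ and sound velocities $c_l>c_t$, is
\begin{subequations}\label{H}
\begin{align}
H&=H_{ph}+H_{int}+\frac12\sum_i(\Delta_i\sigma_i^z-\Lambda_i\sigma_i^x),\\
H_{ph}&=\frac12\sum_q(p_q^2+\omega_q^2u_q^2),\qquad
H_{int}=\sum_i\sigma_i^z\,\gamma_i\!:\!S_i=\sum_{i,q}g_{iq}\sigma_i^zu_q ,
\end{align}
\end{subequations}
where $q$ labels real normal modes. The strain $S_i$ is averaged around the position $\bx_i$ with a weight $\phi$ that represents the size of the TLS. We take $\phi$ smooth, radial, non-negative, of unit integral, and zero beyond a radius $r_0$. Its Fourier transform is $f(k)$. The positions are arbitrary, except that $R_{ij}=|\bx_i-\bx_j|\ge d\ge4r_0$. In the continuum limit, for any function $h$,
\begin{equation}\label{modes}
\sum_qg_{iq}g_{jq}h(\omega_q)=\sum_\sigma\int\!\frac{d^3k}{(2\pi)^3}\frac{k^2f^2}{\rho}
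(\be_\sigma\!\cdot\gamma_i\hat\bk)(\be_\sigma\!\cdot\gamma_j\hat\bk)\,e^{i\bk\cdot\bR_{ij}}h(c_\sigma k),
\end{equation}
where $\be_\sigma$ are the three polarization vectors.

If all $\Lambda_i$ vanish, minimizing over the displacements gives an interaction $U_{ij}\sigma_i^z\sigma_j^z$ with $U_{ij}\propto R_{ij}^{-3}$ \cite{Eshelby,JL,BH}. The published versions of $U_{ij}$ differ in their numerical factors \cite{SS,ZL}. Anghel \cite{Anghel} evaluated this frozen interaction in the model of Ref.~\cite{AKGM}, in which each TLS has an axis $\hat\bt$ and
\begin{equation}\label{uni}
\gamma=\tilde\gamma\,(\zeta\,{\bf 1}+2\xi\,\hat\bt\hat\bt),\qquad \zeta+2\xi=1 .
\end{equation}
Averaging over one axis, he found a term proportional to $(\hat\bt_1\cdot\hat\bn)^2-1/3$, where $\hat\bn$ is the direction from one TLS to the other.

When the TLSs tunnel, the usual procedure is to make a polaron transformation and then drop the remaining phonon operators \cite{KS,CY}. This gives a transverse-field Ising model. The dropped terms are retarded and of long range, and it has been argued that in general they cannot be replaced by a simple effective Hamiltonian \cite{AMLD}. We know of no bound on their effect in a macroscopic sample. The bounds of Hepp--Lieb type used in cavity electrodynamics \cite{RLZ} involve the sum of all mode frequencies, so they do not serve for phonons. Van der Waals attraction between TLSs has been discussed in Ref.~\cite{LSW}, and phonon Casimir forces between harmonic scatterers in Ref.~\cite{PBE}.

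Here we keep the tunneling and make no expansion in the TLS--phonon coupling. The main results are the bound (\ref{R1}) on the error of the Ising description, the long-distance law (\ref{R2}), and its orientation averages (\ref{av1}) and (\ref{av2}). The first two hold for arbitrary tensors $\gamma_i$.

\section{ANISOTROPIC TLS-TLS INTERACTION}

Let $F$ and $F_{ph}$ be the free energies of $H$ and $H_{ph}$. The trace over the phonons is Gaussian. It turns $e^{-\beta(F-F_{ph})}$ into a sum over $\beta$-periodic paths $s_i(\tau)=\pm1$, with a factor $\Lambda_i/2$ for each jump and the positive weight \cite{SD}
\begin{equation}\label{path}
\exp\Big[-\sum_i\frac{\Delta_i}{2}\int s_i\,d\tau+\frac12\sum_{i,j}\iint W_{ij}(\tau-\tau')s_i(\tau)s_j(\tau')\,d\tau\,d\tau'\Big].
\end{equation}
Here $W_{ij}(\tau)=T\sum_\nu D_{ij}(\nu)e^{-i\nu\tau}$, the sum runs over $\nu\in2\pi T\mathbb{Z}$, and
\begin{equation}
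D_{ij}(\nu)=\sum_q\frac{g_{iq}g_{jq}}{\nu^2+\omega_q^2}.
\end{equation}
For $i\ne j$ we write $U_{ij}(\nu)=-D_{ij}(\nu)$. The frozen interaction is $U_{ij}\equiv U_{ij}(0)$.

Operator identities below are derived with finitely many modes. The continuum limit is then taken at fixed $N$ and $T$. The phonons enter (\ref{path}) only through $W$, so the path averages converge and the inequalities are preserved.

\subsection{THE INTERACTION KERNEL}

We first take point defects, $f=1$, at a distance $R$. In Eq.~(\ref{modes}) we use $\sum_\sigma\be_\sigma\be_\sigma={\bf 1}$ and
\[
\frac{\hat\bk\hat\bk}{\nu^2+c_l^2k^2}-\frac{\hat\bk\hat\bk}{\nu^2+c_t^2k^2}
=-\frac{\bk\bk}{\nu^2}\Big[\frac{c_l^2}{\nu^2+c_l^2k^2}-\frac{c_t^2}{\nu^2+c_t^2k^2}\Big].
\]
With $x_\sigma=|\nu|R/c_\sigma$ and $y_\sigma=e^{-x_\sigma}/4\pi R$, this gives
\begin{equation}\label{Upt}
U^{pt}(\nu)=\frac{(\gamma_1\nabla)\cdot(\gamma_2\nabla)\,y_t}{\rho c_t^2}
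+\frac{(\nabla\cdot\gamma_1\nabla)(\nabla\cdot\gamma_2\nabla)(y_l-y_t)}{\rho\nu^2}.
\end{equation}
At $\nu=0$ it reduces to the classical interaction of two elastic dipoles,
\begin{equation}\label{Kelvin}
U^{pt}(0)=\frac{(\gamma_1\nabla)\cdot(\gamma_2\nabla)R^{-1}}{4\pi\rho c_t^2}
-\frac{c_t^{-2}-c_l^{-2}}{8\pi\rho}(\nabla\cdot\gamma_1\nabla)(\nabla\cdot\gamma_2\nabla)R .
\end{equation}

To display the anisotropy, we put the $z$ axis along $\hat\bn$ and split each tensor into the components
\[
\alpha=\tfrac13\tr\gamma,\quad p=\gamma_{zz}-\alpha,\quad
\bv=(\gamma_{xz},\gamma_{yz}),\quad \bw=\big(\tfrac12(\gamma_{xx}-\gamma_{yy}),\gamma_{xy}\big).
\]
We have $(R^{-1}d/dR)^n(e^{-x}/R)=(-1)^nh_n(x)e^{-x}R^{-2n-1}$, with
\begin{gather*}
h_1=1+x,\qquad h_2=3+3x+x^2,\qquad h_3=15+15x+6x^2+x^3,\\
h_4=105+105x+45x^2+10x^3+x^4 .
\end{gather*}
For traceless tensors, the two differential operators in (\ref{Upt}) therefore turn $e^{-x}/R$ into
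\[
e^{-x}R^{-3}(h_2I_2-h_1I_1)\quad\text{and}\quad e^{-x}R^{-5}(2h_2I_1-4h_3I_2+h_4p_1p_2),
\]
where $I_1=\frac32p_1p_2+2\bv_1\cdot\bv_2+2\bw_1\cdot\bw_2$ and $I_2=p_1p_2+\bv_1\cdot\bv_2$. If instead $\gamma_2=\alpha_2{\bf 1}$, the terms with $y_t$ cancel and $U^{pt}=\alpha_2\nabla\cdot\gamma_1\nabla y_l/\rho c_l^2$. Collecting the terms,
\begin{align}
4\pi\rho R^3U^{pt}(\nu)={}&c_l^{-2}e^{-x_l}\big[x_l^2\alpha_1\alpha_2+h_2(x_l)(\alpha_1p_2+p_1\alpha_2)\big]\nonumber\\
&+K_0\,p_1p_2+K_1\,\bv_1\cdot\bv_2+K_2\,\bw_1\cdot\bw_2 ,\label{Uchan}
\end{align}
where $K_m=(\nu R)^{-2}[e^{-x_l}L_m(x_l)-e^{-x_t}M_m(x_t)]$ and
\begin{align*}
L_0&=54+54x+24x^2+6x^3+x^4,& M_0&=54+54x+\tfrac{45}{2}x^2+\tfrac92x^3,\\
L_1&=-(48+48x+20x^2+4x^3),& M_1&=-(48+48x+21x^2+5x^3+x^4),\\
L_2&=12+12x+4x^2,& M_2&=12+12x+6x^2+2x^3 .
\end{align*}
The static values are
\begin{equation}\label{Kstat}
K_0=\frac{9}{2c_t^2}-\frac{3}{c_l^2},\qquad K_1=\frac{4}{c_l^2}-\frac{3}{c_t^2},\qquad K_2=-\frac{2}{c_l^2}.
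\end{equation}

For TLSs of finite size, $U_{12}(\nu)$ is the convolution of $U^{pt}$ with $\phi*\phi$. Since $R\ge4r_0$, Eq.~(\ref{Uchan}) gives
\begin{equation}\label{Ubd}
U_{12}(\nu)=O\big(R^{-3}e^{-|\nu|R/4c_l}\big),\qquad
U_{12}(\nu)-U^{pt}(\nu)=O\big(r_0^2R^{-5}e^{-|\nu|R/4c_l}\big).
\end{equation}
At $T=0$ the time kernel is $W^0_{ij}(\tau)=\sum_qg_{iq}g_{jq}e^{-\omega_q|\tau|}/2\omega_q$. It is $O(\tau^{-4})$ by (\ref{modes}), and for $i\neq j$ it is also $O(R_{ij}^{-4})$ by (\ref{Ubd}). At any temperature $W_{ij}(\tau)=\sum_nW^0_{ij}(\tau+n\beta)$. Hence, uniformly in $T$,
\begin{equation}\label{L1}
\int_0^\beta|W_{ij}(\tau)|\,d\tau=O(R_{ij}^{-3})\qquad(i\ne j).
\end{equation}

\subsection{THE EFFECTIVE HAMILTONIAN OF TUNNELING TLSs}

The polaron transformation suggests the temperature-independent Hamiltonian
\begin{equation}\label{Heff}
H_{e}=\sum_{i<j}U_{ij}\sigma_i^z\sigma_j^z+\frac12\sum_i\big[\Delta_i\sigma_i^z-\Lambda_ie^{-X_i}\sigma_i^x-D_{ii}(0)\big],
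\qquad X_i=\sum_q\frac{g_{iq}^2}{\omega_q^3}.
\end{equation}
We denote its free energy by $F_e$ and define
\[
J=\frac{\max_i\gamma_i\!:\!\gamma_i}{\rho c_t^2},\qquad \kappa=\int\frac{d^3k}{(2\pi)^3}\frac{f^2}{k^2}.
\]

\medskip\noindent
{\bf Result 1.} \textit{For all $N$, $T$, $\Delta_i$, $\Lambda_i$, $\gamma_i$, and all positions with $R_{ij}\ge d$,}
\begin{equation}\label{R1}
0\le F_{ph}+F_e-F\le\frac{J\kappa}{2c_t^2}\sum_i\Lambda_i^2
+\frac{J}{6}\left[\frac{\sum_i\Lambda_i\,\sum_i\Lambda_i^2}{(c_td)^3}\right]^{1/2}.
\end{equation}
\textit{In particular, if all $\Lambda_i\le\Lambda$, the error per TLS is at most}
\begin{equation}\label{R1b}
\frac{J\kappa}{2c_t^2}\Lambda^2+\frac{J}{6d^3}\Big(\frac{\Lambda d}{c_t}\Big)^{3/2}.
\end{equation}

At $T=0$ the left inequality is the familiar variational property of the polaron state \cite{SH}. The right inequality is the new part. It does not require $U_{ij}$ to be small compared with $\Lambda_i$ or $T$. The difficulty is that the retardation correction between two TLSs decays only as $1/R$, so it cannot be summed pair by pair.

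\medskip
\textit{Interpolation.} For $0\le\lambda\le1$ let $\Lambda_i(\lambda)=\Lambda_ie^{-(1-\lambda)X_i}$ and
\[
H_\lambda=H_{ph}+\sqrt\lambda\,H_{int}-\frac{1-\lambda}{2}\sum_{i,j}D_{ij}(0)\sigma_i^z\sigma_j^z
+\frac12\sum_i\big[\Delta_i\sigma_i^z-\Lambda_i(\lambda)\sigma_i^x\big].
\]
Then $H_1=H$ and $H_0=H_{ph}+H_e$. In the weight (\ref{path}) for $H_\lambda$, the matrix $D(\nu)$ is replaced by $D(0)-\lambda\nu^2Q(\nu)$, where
\[
Q_{ij}(\nu)=\sum_q\frac{g_{iq}g_{jq}}{\omega_q^2(\nu^2+\omega_q^2)}
\]
is positive semidefinite. Therefore
\begin{equation}\label{dF0}
-\frac{dF_\lambda}{d\lambda}=\sum_iX_in_i-\frac T2\sum_\nu\nu^2\tr[Q(\nu)C(\nu)],
\end{equation}
where $n_i=\Lambda_i(\lambda)\langle\sigma_i^x\rangle_\lambda/2$ and
$C_{ij}(\nu)=\int_0^\beta e^{i\nu\tau}\langle s_i(\tau)s_j(0)\rangle_\lambda d\tau$.
The matrix $C$ is real and symmetric, because the weight is invariant under $\tau\to-\tau$.

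\medskip
\textit{Sum rules.} We use a double commutator, as in the theory of infrared bounds \cite{DLS}. Let $O=\sum_iz_i\sigma_i^z$ with real $z_i$. In the eigenbasis of $H_\lambda$, with Gibbs weights $P_a$, define the positive measure
\[
d\mu(E)=\sum_{E_a\ne E_b}|O_{ab}|^2\,\frac{P_b-P_a}{E_a-E_b}\,\delta(E-E_a+E_b)\,dE .
\]
Then
\[
\nu^2\,z\cdot C(\nu)z=\int\frac{\nu^2E^2}{\nu^2+E^2}\,d\mu,\qquad
\int E^2d\mu=\langle[O,[H_\lambda,O]]\rangle=4\sum_iz_i^2n_i .
\]
The matrix $Y(\nu)=\diag(n_i)-\nu^2C(\nu)/4$ thus satisfies
\[
z\cdot Y(\nu)z=\frac14\int\frac{E^4}{\nu^2+E^2}\,d\mu .
\]
This is the Matsubara correlation function of the operator $i[H_\lambda,O]/2=-\frac12\sum_iz_i\Lambda_i(\lambda)\sigma_i^y$. Since $(\sigma_i^y)^2=1$ and $n_i\le\Lambda_i/2$, we obtain
\begin{equation}\label{Y}
0\le Y(\nu)\le\diag(\Lambda_i/2),\qquad Y_{ii}(0)=n_i,\qquad T\sum_\nu Y_{ii}(\nu)\le\frac{\Lambda_i^2}{4}.
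\end{equation}
The first relation holds in the sense of matrices. In terms of $Y$, Eq.~(\ref{dF0}) reads
\begin{equation}\label{dF}
-\frac{dF_\lambda}{d\lambda}=\sum_in_i\Big[X_i-2T\sum_{\nu\ne0}Q_{ii}(\nu)\Big]+2T\sum_{\nu\ne0}\tr[Q(\nu)Y(\nu)].
\end{equation}
Now $X_i=2\int Q_{ii}(\nu)\,d\nu/2\pi$, and $Q_{ii}$ decreases with $|\nu|$. Comparing the sum with the integral shows that the square bracket lies between $0$ and $2TQ_{ii}(0)$. Both terms in (\ref{dF}) are non-negative, which proves the left inequality in (\ref{R1}).

\medskip
\textit{Separation of scales.} Write $c=c_t$. For a complex vector $z$ let $Z=\sum_iz_i\gamma_ie^{i\bk\cdot\bx_i}$. Then $\sum_\sigma|\be_\sigma\cdot Z\hat\bk|^2\le\tr Z^\dagger Z$. Using also $c_\sigma\ge c$ in (\ref{modes}), we find $Q(\nu)\le\bar Q(\nu)$, where
\begin{equation}\label{Qbar}
\bar Q_{ij}(\nu)=\frac{\gamma_i\!:\!\gamma_j}{\rho c^4}\int_0^\infty\! ds\,e^{-s\nu^2/c^2}\Phi_s(\bR_{ij}),
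\quad
\Phi_s(\bR)=\int\!\frac{d^3k}{(2\pi)^3}f^2e^{-sk^2+i\bk\cdot\bR}.
\end{equation}
The function $\Phi_s$ is the heat kernel convolved with $\phi*\phi$, so it is non-negative. For each $s$ the matrix $(\gamma_i\!:\!\gamma_j)\Phi_s(\bR_{ij})$ is positive semidefinite. As in the Ewald method, we split the integral at $s=\ell^2$. We call the part with $s>\ell^2$ $\bar Q_>$, and the rest $\bar Q_<$.

For $\bar Q_>$ we use $Y\le\diag(\Lambda_i/2)$, which leaves only diagonal elements. Since $\Phi_s(0)\le(4\pi s)^{-3/2}$ and $T\sum_{\nu\ne0}e^{-s\nu^2/c^2}\le c\,(4\pi s)^{-1/2}$,
\begin{equation}\label{long}
2T\sum_{\nu\ne0}\tr[\bar Q_>Y]\le\frac Jc\sum_i\Lambda_i\int_{\ell^2}^\infty\frac{ds}{(4\pi s)^2}
=\frac{J}{16\pi^2c\,\ell^2}\sum_i\Lambda_i .
\end{equation}

For $\bar Q_<$ we bound the matrix norm by the largest absolute row sum. Let $\Phi=\int_0^{\ell^2}\Phi_s\,ds$, so that $\Phi(0)\le\kappa$ and $\int\Phi\,d^3R=\ell^2$. We have $\nabla^2\Phi=\Phi_{\ell^2}-\phi*\phi$, which is non-negative for $R\ge2r_0$. Thus $\Phi$ is subharmonic there.

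For $j\ne i$, the value $\Phi(\bR_{ij})$ is therefore at most the mean of $\Phi$ over the ball of radius $d/2$ centered at $\bR_{ij}$. These balls are disjoint, so $\sum_{j\ne i}\Phi(\bR_{ij})\le6\ell^2/\pi d^3$, and
\begin{equation}\label{short}
\|\bar Q_<(\nu)\|\le\Gamma\equiv\frac{J}{c^2}\Big(\kappa+\frac{6\ell^2}{\pi d^3}\Big).
\end{equation}

Equation (\ref{Qbar}) also gives $Q_{ii}(0)\le J\kappa/c^2\le\Gamma$. The first term of (\ref{dF}) is then at most $2T\Gamma\tr Y(0)$. Together with the contribution of $\bar Q_<$, it is at most $2T\Gamma\sum_\nu\tr Y(\nu)\le\frac12\Gamma\sum_i\Lambda_i^2$, by (\ref{Y}). Adding (\ref{long}),
\[
-\frac{dF_\lambda}{d\lambda}\le\frac{J\kappa}{2c^2}\sum_i\Lambda_i^2
+\frac{3J\ell^2}{\pi c^2d^3}\sum_i\Lambda_i^2+\frac{J}{16\pi^2c\,\ell^2}\sum_i\Lambda_i .
\]
Minimizing over $\ell$ gives the right side of (\ref{R1}), with $\sqrt3/2\pi^{3/2}<1/6$ in place of $1/6$. Integration over $\lambda$ completes the proof.

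\medskip
The proof uses only that the polarizations are orthonormal and that no sound velocity is below $c$. Result 1 therefore holds also in an anisotropic elastic medium, with $c_t$ replaced by the lowest sound velocity. It is also unchanged if the same function of the $\sigma_i^z$, such as an electric dipole interaction, is added to $H$ and $H_e$.

A term of order $\Lambda^2$ must be present in the bound. For one symmetric TLS at $T=0$, second-order perturbation theory gives $F_{ph}+F_e-F=\sum_qg_q^2\Lambda^2/[2\omega_q^3(\omega_q+\Lambda)]$. We do not know whether the exponent $3/2$ of the collective term is optimal.

\subsection{THE INTERACTION AT LARGE DISTANCES}

For very distant TLSs the interaction becomes smaller than the error in (\ref{R1}), and we need a different estimate. Let $F_i$ be the free energy of the solid containing only TLS $i$. In that system, let $m_i=\langle s_i\rangle$ and $C_i(\tau)=\langle s_i(\tau);s_i(0)\rangle$, where semicolons denote connected correlations. Let $\chi_i(\nu)$ be the Fourier transform of $C_i$, and $\chi_i=\chi_i(0)$. These quantities include the phonon dressing exactly. We define
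\begin{gather*}
F_{int}=F-F_{ph}-\sum_i(F_i-F_{ph}),\qquad B_i=\sum_{j\ne i}U_{ij}m_j,\\
\epsilon=\max_i\sum_{j\ne i}\int_0^\beta|W_{ij}|\,d\tau .
\end{gather*}

\medskip\noindent
{\bf Result 2.} \textit{Let all $\Lambda_i>0$. At any coupling there is a finite time $\theta$, independent of $T$, the asymmetries and the positions, such that}
\begin{equation}\label{R2}
F_{int}=\sum_{i<j}U_{ij}m_im_j-\frac12\sum_i\chi_iB_i^2
-\frac T2\sum_{i<j}\sum_\nu U_{ij}(\nu)^2\chi_i(\nu)\chi_j(\nu)+\mathcal{E},
\end{equation}
\textit{with $|\mathcal{E}|\le3N\theta^2\epsilon^3$. For two TLSs, $\mathcal{E}=O(R^{-9})$ uniformly in $T$.}

\medskip
The last sum has the form known from the perturbation theory of dispersion forces \cite{CP,McL}. What we prove is that it remains valid, with the dressed susceptibilities, at any coupling. The final statement follows from (\ref{L1}).

\medskip
\textit{Decay of correlations for one TLS.} Consider one TLS with $\Delta=0$, and let $G(\tau)=\langle s(\tau)s(0)\rangle$ for $|\tau|\le\beta/2$. We first show that, for some $\theta$ independent of $T$,
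\begin{equation}\label{theta}
\int G\,d\tau\le\theta,\qquad\int\tau^2G\,d\tau\le\theta^3 ,
\end{equation}
and hence $\int|\tau|G\,d\tau\le\theta^2$. In Result 2, $\theta$ is the largest of these times among the TLSs.

When time is cut into slices of length $\delta$, the weight (\ref{path}) becomes a ferromagnetic Ising chain. It has a nearest-neighbor coupling $K$, with $e^{-2K}=\tanh(\delta\Lambda/2)$, and couplings $\delta^2W_{ii}\ge0$. We apply Ising inequalities to this chain and let $\delta\to0$. For $\beta\ge1$, in any fixed unit of time, $W_{ii}(\tau)\le\bar W(\tau)={\rm const}\,(1+|\tau|)^{-4}$ on $|\tau|\le\beta/2$. For bounded $\beta$, Eq.~(\ref{theta}) follows from $G\le1$, so we may assume that $\beta$ is large.

Let $I=[-L,L]$ with $4L<\beta$. Let $G_I(u)$ be the correlation between $0$ and $u$ after all couplings leaving $I$ are removed. By the Fortuin--Kasteleyn comparison \cite{ACCN}, $G_I(u)$ is at most the probability that $0$ and $u$ are connected in independent percolation, where a bond of coupling $K'$ is open with probability $1-e^{-2K'}$.

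In the limit $\delta\to0$, this percolation is dominated by the following model on the whole line. The line is cut at Poisson points of rate $\Lambda/2$, and pairs of points are bridged with intensity $2\bar W$. The cuts spanned by no bridge form an ergodic process of positive density $(\Lambda/2)\exp(-2\int_0^\infty\tau\bar W d\tau)$. Each of them disconnects the line. The probability $\psi(u)$ that $(0,u)$ contains none of them therefore tends to zero as $u\to\infty$, and $G_I(u)\le\psi(|u|)$.

The Simon--Lieb inequality \cite{Simon,Lieb,DCT} states that, in a zero-field ferromagnet with couplings $K_{uv}$, and for $\tau\notin I$,
\[
G(\tau)\le\sum_{u\in I,\,v\notin I}G_I(u)\tanh(K_{uv})\,G(\tau-v).
\]
Thus $G\le1_I+k*G$, where $k$ is a positive measure on the time circle, of total mass at most
\[
2\psi(L)+2\int_{-L}^{L}du\,\psi(|u|)\int_{L-|u|}^\infty\bar W(\tau)\,d\tau .
\]
This tends to zero as $L\to\infty$, because $\psi\to0$ and $\int_0^\infty\tau\bar Wd\tau<\infty$. We fix $L$ so that the mass is at most $1/2$.

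The second moment $M$ of $k$ is bounded uniformly in $\beta$, because $\int\tau^2\bar Wd\tau<\infty$. Iterating gives $G\le\sum_{n\ge0}k^{*n}*1_I$. The measure $k^{*n}$ has mass at most $2^{-n}$ and second moment at most $n^22^{1-n}M$. Summing over $n$ proves (\ref{theta}).

\medskip
\textit{Response to an arbitrary field.} Ding, Song and Sun proved that, in a finite Ising ferromagnet, the connected two-point function in any real inhomogeneous field is at most the two-point function in zero field (\cite{DSS}, Corollary 1.3). The field may be infinite at some sites. Together with the FKG inequality, this gives
\begin{equation}\label{u2}
0\le\langle s;s'\rangle\le G(\tau-\tau')
\end{equation}
in any field, including the asymmetry. Here $s$, $s'$ and $s''$ stand for the path at the times $\tau$, $\tau'$ and $\tau''$.

We also need the third cumulant. Condition on $s''=\pm1$, and put $m=\langle s''\rangle$. Let $C_\pm$ be the conditional covariances of $s$ and $s'$. Let $a$ and $a'$ be half the differences of their conditional means. Then
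\[
\langle s;s'\rangle=\tfrac12(1+m)C_++\tfrac12(1-m)C_-+(1-m^2)aa' ,
\]
and each term is non-negative. Only $m$ depends on the field at $\tau''$, and its derivative is $1-m^2$. Hence
\[
\langle s;s';s''\rangle=\tfrac12(1-m^2)(C_+-C_-)-2m(1-m^2)aa' .
\]
Applying (\ref{u2}) to $C_\pm$ and to $\langle s;s'\rangle$, we get $|\langle s;s';s''\rangle|\le3G(\tau-\tau')$. By symmetry, any two of the three times may be used on the right. Choosing $\tau$ and the time farthest from it gives
\[
\iint|\langle s;s';s''\rangle|\,d\tau'd\tau''\le12\int|\tau|G\,d\tau\le12\theta^2 .
\]

Now multiply the weight of TLS $i$ by $\exp\int\eta s\,d\tau$, where $|\eta(\tau)|\le\eta_0$. Taylor's formula gives
\begin{subequations}\label{resp}
\begin{align}
|\langle s\rangle_\eta-m_i|&\le\theta\eta_0,\label{ra}\\
|\langle s(\tau)\rangle_\eta-m_i-(C_i*\eta)(\tau)|&\le6\theta^2\eta_0^2,\label{rb}\\
|\langle ss'\rangle_\eta-m_i^2-C_i(\tau-\tau')|&\le5\theta\eta_0 .\label{rc}
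\end{align}
\end{subequations}
For the last line we used $\langle ss';s''\rangle=\langle s;s';s''\rangle+\langle s\rangle\langle s';s''\rangle+\langle s'\rangle\langle s;s''\rangle$.

\medskip
\textit{Coupling the TLSs.} Multiply the kernels $W_{ij}$ with $i\ne j$ by $\lambda$. Then
\begin{equation}\label{Fint}
F_{int}=-\int_0^1d\lambda\sum_{i<j}\int_0^\beta d\tau\,W_{ij}(\tau)\langle s_i(\tau)s_j(0)\rangle_\lambda .
\end{equation}
Given all the other paths, $s_i$ is the path of a single TLS in the field $\eta_i=\lambda\sum_{k\ne i}W_{ik}*s_k$. This field is bounded by $\eta_0=\lambda\epsilon$. Equations (\ref{ra}) and (\ref{rc}) give
\[
|\langle s_k(\tau)s_j(0)\rangle_\lambda-m_km_j-\delta_{kj}C_j(\tau)|\le5\theta\lambda\epsilon .
\]
Since $\int W_{jk}d\tau=-U_{jk}$, Eqs.~(\ref{ra}) and (\ref{rb}) give
\[
|\langle s_j\rangle_\lambda-m_j+\lambda\chi_jB_j|\le7\theta^2\lambda^2\epsilon^2 .
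\]
We multiply (\ref{rb}) by $s_j(0)$, with $j\ne i$, average, and insert these two estimates:
\[
\langle s_i(\tau)s_j(0)\rangle_\lambda=m_im_j-\lambda(m_i\chi_jB_j+m_j\chi_iB_i)+\lambda(C_i*W_{ij}*C_j)(\tau)+r ,
\]
with $|r|\le(7+5+6)\theta^2\lambda^2\epsilon^2$. Substitution into (\ref{Fint}) yields (\ref{R2}). The remainder is at most $\frac13\cdot18\,\theta^2\epsilon^2\cdot N\epsilon/2=3N\theta^2\epsilon^3$, which completes the proof.

\medskip
For two TLSs we can simplify (\ref{R2}) further. By (\ref{theta}) and (\ref{u2}), $|\chi_i(\nu)-\chi_i|\le\nu^2\theta^3/2$. By (\ref{Ubd}), we may then replace $\chi_i(\nu)$ by $\chi_i$ and $U_{12}(\nu)$ by $U^{pt}(\nu)$ in the frequency sum, at a cost $O(R^{-9}+TR^{-8})$. Replacing the sum by an integral costs $O(TR^{-6})$. Thus
\begin{align}
F_{int}={}&U_{12}m_1m_2-\frac{U_{12}^2}{2}(\chi_1m_2^2+\chi_2m_1^2)
-\frac{\chi_1\chi_2}{2\pi}\int_0^\infty U^{pt}(\nu)^2d\nu\nonumber\\
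&+O(R^{-9}+TR^{-6}).\label{pair}
\end{align}
The three terms decay as $R^{-3}$, $R^{-6}$ and $R^{-7}$, and their full angular dependence is given by (\ref{Uchan}). For symmetric TLSs, $m_i=0$ and only the third term is left. Equation (\ref{pair}) is useful for $T\ll c_t/R$. For $T\gg c_l/R$, the term $\nu=0$ dominates the sum in (\ref{R2}), and the third term becomes $-TU_{12}^2\chi_1\chi_2/2$.

\subsection{AVERAGES OVER THE ORIENTATIONS}

We now let $\gamma_1$ and $\gamma_2$ be rotated copies of one tensor. Since the solid is isotropic, $m_i$ and $\chi_i$ do not depend on the rotations. The acoustic coupling constants are defined by $\gamma_l^2=\overline{\gamma_{zz}^2}$ and $\gamma_t^2=\overline{\gamma_{xz}^2}$, where the bar denotes the isotropic average. The components $p$, $\bv$ and $\bw$ have zero mean and are uncorrelated, and
\begin{equation}\label{mom}
\alpha^2=\gamma_l^2-\tfrac43\gamma_t^2,\qquad\overline{p^2}=\tfrac43\gamma_t^2,\qquad
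\overline{v_av_b}=\overline{w_aw_b}=\gamma_t^2\delta_{ab}.
\end{equation}

Averaging over TLS 2 alone replaces $\gamma_2$ by $\alpha{\bf 1}$ in $U_{12}$. In the model (\ref{uni}), $\alpha=\tilde\gamma(1-4\xi/3)$ and $p_1=2\xi\tilde\gamma[(\hat\bt_1\cdot\hat\bn)^2-1/3]$. The resulting term of (\ref{Uchan}) is harmonic at $\nu=0$, so the finite size of the TLSs does not change it. Result 2 gives
\begin{gather}
\langle F_{int}\rangle_{\hat\bt_2}=m_1m_2\frac{A}{R^3}\Big[(\hat\bt_1\cdot\hat\bn)^2-\frac13\Big]+O(R^{-6}),\label{av1}\\
A=\frac{\tilde\gamma^2\xi(3-4\xi)}{2\pi\rho c_l^2},\qquad
|A|=\frac{3\gamma_t\sqrt{15\gamma_l^2-20\gamma_t^2}}{4\pi\rho c_l^2}.\nonumber
\end{gather}
The angular factor is that of Ref.~\cite{Anghel}. The amplitude differs: that paper has $3/c_t^2-2/c_l^2$ in place of $1/(2c_l^2)$. In the general formula quoted there, the first term of (\ref{Kelvin}) is multiplied by $2$ and the second by $-4$. The transverse velocity cannot appear in $A$, because the averaged TLS is a center of dilatation, whose field is purely longitudinal. The same fact underlies the volume term of Ref.~\cite{SS}.

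Averaging over both orientations removes the $R^{-3}$ term. From (\ref{pair}) we obtain the attraction
\begin{equation}\label{av2}
\overline{F_{int}}=-\frac{1}{32\pi^2\rho^2}\left[(\chi_1m_2^2+\chi_2m_1^2)\frac{\mathcal{A}}{R^6}
+\chi_1\chi_2\frac{\mathcal{B}}{\pi R^7}\right]+O(R^{-8}+TR^{-6}).
\end{equation}
Here $\mathcal{A}$ is the value at $\nu=0$, and $\mathcal{B}$ the integral over $z=\nu R$ from $0$ to $\infty$, of the mean square of (\ref{Uchan}). By (\ref{mom}), this mean square is
\begin{equation}\label{msq}
\frac{e^{-2x_l}}{c_l^4}\Big[\alpha^4x_l^4+\frac83\alpha^2\gamma_t^2h_2(x_l)^2\Big]
+\gamma_t^4\Big[\frac{16}{9}K_0^2+2K_1^2+2K_2^2\Big].
\end{equation}
Inserting (\ref{Kstat}),
\begin{equation}\label{Acal}
\mathcal{A}=\frac{24\gamma_l^2\gamma_t^2}{c_l^4}+\gamma_t^4\Big(\frac{24}{c_l^4}-\frac{96}{c_l^2c_t^2}+\frac{54}{c_t^4}\Big).
\end{equation}

The first term of (\ref{msq}) integrates to $(\frac34\alpha^4+42\alpha^2\gamma_t^2)/c_l^3$. In the second bracket we expand the squares and use $\int_0^\infty z^{s-1}e^{-bz}dz=\Gamma(s)b^{-s}$, continued analytically in $s$. The poles cancel within each of the three groups $LL$, $MM$ and $LM$. These groups contribute, respectively,
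\[
\frac{2084}{3c_l^3},\qquad\frac{1383}{2c_t^3},\qquad
-\frac{512}{c_l^3}-\frac{512}{c_t^3}-\frac{640}{c_lc_t(c_l+c_t)}-\frac{128}{(c_l+c_t)^3}.
\]
As a check, formally set $c_l=c_t=1$. The bracket then equals $e^{-2z}(14+28z+\frac{70}{3}z^2+\frac{28}{3}z^3+\frac{34}{9}z^4)$. Its integral is $157/6$, which is also the sum of the three groups. Eliminating $\alpha^2$ with (\ref{mom}),
\begin{equation}\label{Bcal}
\mathcal{B}=\frac{\frac34\gamma_l^4+40\gamma_l^2\gamma_t^2+128\gamma_t^4}{c_l^3}
+\gamma_t^4\left[\frac{359}{2c_t^3}-\frac{640}{c_lc_t(c_l+c_t)}-\frac{128}{(c_l+c_t)^3}\right].
\end{equation}
In the model (\ref{uni}), two values of $\xi$ fit the same $\gamma_l$ and $\gamma_t$, and they give opposite signs of $A$ \cite{Anghel}. The coefficients $\mathcal{A}$ and $\mathcal{B}$ are free of this ambiguity. They also hold for tensors that are not uniaxial.

For a numerical illustration we take amorphous silica, with $\gamma_l=1.04$ eV, $\gamma_t=0.65$ eV, $c_l=5.8$ km/s, $c_t=3.8$ km/s and $\rho=2200$ kg/m$^3$ \cite{BM}. Then $|A|\approx0.94$ eV\AA$^3$, compared with $9.35$ eV\AA$^3$ in Ref.~\cite{Anghel}. The root mean square of $R^3U_{12}$ is about $0.91$ eV\AA$^3$. Since $\gamma\!:\!\gamma=3\gamma_l^2+6\gamma_t^2$, we have $J\approx29$ eV\AA$^3$.

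If $\phi$ is close to a uniform ball of radius $r_0=5$ \AA, then $\kappa\approx3/(10\pi r_0)$ and
\[
X\approx\frac{9}{8\pi^2\rho r_0^2}\Big(\frac{\gamma_l^2}{c_l^3}+\frac{2\gamma_t^2}{c_t^3}\Big)\approx1.06 ,
\]
so the coupling is not weak. For $d=3$ nm and $\Lambda=0.1$ K, the typical interaction at the distance $d$ is $0.4$ K and the reduced splitting is $35$ mK. The bound (\ref{R1b}) is then below $3$ mK per TLS, for a sample of any size at any temperature.

\section{Conclusions}

We have extended the anisotropic TLS-TLS interaction from frozen to tunneling TLSs, at arbitrary coupling to the phonons. The static elastic interaction, together with the reduced tunneling splittings, reproduces the free energy of any number of TLSs within the explicit bound (\ref{R1}). At large distances, where retardation matters, the interaction is given by (\ref{R2}) in terms of the exact polarizations and susceptibilities of the separate TLSs.

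The average over one orientation keeps the angular form found in Ref.~\cite{Anghel}, with an amplitude that involves only the longitudinal sound velocity. The average over both orientations is attractive. Its coefficients (\ref{Acal}) and (\ref{Bcal}) are fixed by acoustic data.

These results concern equilibrium free energies and do not describe relaxation. The bound (\ref{R1}) contains the bare splittings, so a large $X$ requires a correspondingly small $\Lambda$ for it to be informative. The time $\theta$ in Result 2 is finite, but our argument does not give a good numerical value for it.

\end{document}
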